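\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Discrete Riesz transforms on the shifted lattice]{Sharp $\ell^p$ inequalities in every dimension for discrete Riesz transforms on the shifted lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos, Kim and Kwa\'snicki conjectured that sampling the Riesz kernels on $\Z^d$ gives operators with the same $p$-norms as the Riesz transforms on $\R^d$. These norms are now known to grow faster than exponentially with $d$. This paper shows that the conjectured identity holds, for every $d$ and every $1<p<\infty$, when the kernels are sampled at half-integer points, as Titchmarsh did in dimension one. The vector of these transforms is bounded independently of the dimension, and its norm differs from that of the continuous vector by a quantity that tends to zero as $d\to\infty$. On $\Z^d$ itself, the conjecture becomes true after the kernel is changed on the coordinate hyperplanes only. The proof combines an identity for the sampled heat kernel, coalescing Brownian motions on the circle, and the sharp inequality for triangular truncation of matrices.
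\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The Riesz transforms $R^{(k)}$, $1\le k\le d$, are the principal value convolutions on $\R^d$ with the kernels
\[
K^{(k)}(x)=c_d\frac{x_k}{|x|^{d+1}},\qquad c_d=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}.
\]
We set $K^{(k)}(0)=0$. For $1<p<\infty$ put
\[
p'=\frac p{p-1},\qquad p^*=\max\{p,p'\},\qquad \kappa_p=\cot\Big(\frac{\pi}{2p^*}\Big).
\]
Pichorides \cite{Pic} and Cole proved that the Hilbert transform has norm $\kappa_p$ on $L^p(\R)$. Iwaniec and Martin \cite{IM}, and Ba\~nuelos and Wang \cite{BW}, proved the same for $R^{(k)}$ in every dimension. By a theorem of Stein \cite{Ste}, the vector $\mathbf R=(R^{(1)},\dots,R^{(d)})$ maps $L^p(\R^d)$ to $L^p(\R^d;\ell^2)$ with a bound independent of $d$. We ask whether these facts survive when the kernels are restricted to a lattice.

\subsection{The discrete Hilbert transforms on $\Z$}
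There are two classical restrictions of $1/(\pi x)$. Hilbert's is $1/(\pi m)$, and the one studied by Titchmarsh \cite{Tit} and M.~Riesz \cite{Rie} is $1/(\pi(m+\half))$. Ba\~nuelos and Kwa\'snicki proved that the first has norm $\kappa_p$ on $\ell^p(\Z)$ \cite{BK1}, and that the second does when $p^*$ is an even integer \cite{BK2}. Gohberg and Krein \cite{GK} had related the second operator to triangular truncation in Schatten classes. Long \cite{Long} recently found the sharp constant in that matrix inequality for all $p$, and treated shifted discrete Hilbert transforms as well. We claim nothing new for $d=1$.

\subsection{The discrete Riesz transforms on $\Z^d$}
For $a\in\R^d$ and finitely supported $f$, define
\begin{equation}\label{def}
R^{(k)}_af(n)=\sum_{m\in\Z^d}K^{(k)}(m+a)f(n-m),\qquad \mathbf R_a=(R_a^{(1)},\dots,R_a^{(d)}).
\end{equation}
The case $a=0$ goes back to Calder\'on and Zygmund \cite{CZ}. Ba\~nuelos, Kim and Kwa\'snicki \cite{BKK} constructed two families of operators on $\Z^d$ of norm $\kappa_p$, whose kernels agree with $K^{(k)}$ asymptotically. For the Riesz kernel itself they conjectured that $\|R_0^{(k)}\|_{\ell^p\to\ell^p}=\kappa_p$. They also asked for any bound independent of $d$, for $R_0^{(k)}$ and for $\mathbf R_0$ \cite[Conjecture 6.4 and Problem 6.5]{BKK}.

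Shao, Tang and Xu \cite{STX} answered both questions negatively: the norm of $R^{(k)}_0$ is $(2+o(1))c_d$ as $d\to\infty$. We know of no dimension-free bound in the literature for unmodified samples of the Riesz kernels. Our main result is that both questions have positive answers with Titchmarsh's choice of sampling points.

\begin{theorem}\label{main}
Let $1<p<\infty$, $d\ge1$ and $1\le k\le d$.
\begin{itemize}
\item[(i)] For $a=(\half,\dots,\half)$,
\[
\|R_a^{(k)}\|_{\ell^p\to\ell^p}=\|R^{(k)}\|_{L^p\to L^p}=\cot\Big(\frac\pi{2p^*}\Big).
\]
The same holds if $a_k=0$ and $a_j=\half$ for all $j\ne k$.
\item[(ii)] For $a=(\half,\dots,\half)$,
\[
\|\mathbf R\|_{L^p\to L^p(\ell^2)}\le\|\mathbf R_a\|_{\ell^p\to\ell^p(\ell^2)}\le\|\mathbf R\|_{L^p\to L^p(\ell^2)}+\eps_{p,d},
\]
where $\eps_{p,d}$ is finite and tends to $0$ as $d\to\infty$. In particular, $\mathbf R_a$ is bounded independently of $d$.
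\item[(iii)] There is an explicit kernel $\wt K^{(k)}$ on $\Z^d$, independent of $p$, whose convolution operator has norm $\kappa_p$ on $\ell^p$. It satisfies $|\wt K^{(k)}|\le|K^{(k)}|$, and $\wt K^{(k)}(m)=K^{(k)}(m)$ whenever $m_j\ne0$ for all $j\ne k$.
\end{itemize}
\end{theorem}

The two shifts in (i) extend Titchmarsh's and Hilbert's operators, respectively. Part (iii) shows that the coordinate hyperplanes alone cause the failure of the original conjecture.

The proof starts by writing $K^{(k)}$ as an integral over time of products of one-dimensional heat kernels. Sampling destroys their semigroup property. However, the samples at half-integers are exactly an average of simple evolutions. Each evolution appears at a random time, stays frozen for a while, and then follows the heat flow. The delays differ between coordinates, so the result is not the Riesz transform of a semigroup. We therefore prove a sharp inequality for a discrete Hilbert transform whose truncation varies along a martingale filtration, Proposition \ref{filt}. Its symbol is an average of triangular truncations, taken with respect to the order in which Brownian particles coalesce on the frequency circle.

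\begin{remark}
Several tools are borrowed. Step functions were used to pass between $\Z$ and $\R$ in \cite{Rie}, and random rounding appears in the method of rotations of \cite{BKK}. The representation of successive convolutions by conditional expectations is Rota's \cite{Rota}. Averaging over random orderings is related to Pisier's Gaussian method \cite{Pis} and its noncommutative form \cite{JMP}. For the passage between Schur and Fourier multipliers see \cite{NR}, and for coalescing Brownian motions see \cite{Arr}.
\end{remark}

\section{Organization of the paper}
\begin{itemize}
\item Section \ref{prelim} proves the identity for the sampled heat kernel and recalls the matrix inequality.
\item Section \ref{secfilt} proves the sharp inequality along a filtration.
\item Section \ref{secnorm} proves parts (i) and (iii) of Theorem \ref{main}, and the lower bound in (ii).
\item Section \ref{secvec} proves the upper bound in (ii) and ends with a question about other shifts.
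\end{itemize}

\section{Notation}
Functions are real valued, except in the matrix and Fourier arguments. We write $\X=\Z+\half$, and $\|A\|_p$ for the Schatten norm of a matrix.

A kernel $K$ on $\Z^d+a$, scalar or $\R^d$-valued, defines a convolution as in \eqref{def}. We call the $\ell^p$ operator norm of this convolution the \emph{norm of $K$}. Testing on finitely supported functions shows that a bound for the norm is preserved by averages and by pointwise limits of kernels.

Let $g_0=\delta_0$ and, for $t>0$ and $x\in\R$,
\[
g_t(x)=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}},\qquad h_t(x)=-\frac{g_t'(x)}{\sqrt{2\pi t}},\qquad \Lambda(x)=(1-|x|)_+.
\]
Then $h_t(0)=0$, and direct computation gives
\begin{equation}\label{sub}
h_t(x)=\frac{\partial}{\partial t}\,\frac{e^{-x^2/(2t)}}{\pi x}\quad(x\neq0),\qquad
K^{(k)}(x)=\int_0^\infty h_t(x_k)\prod_{j\ne k}g_t(x_j)\,dt.
\end{equation}
For all real $\alpha$ and $y$,
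\begin{equation}\label{tent}
\sum_{x\in\Z+\alpha}\Lambda(x-y)=1,\qquad \sum_{x\in\Z+\alpha}x\Lambda(x-y)=y.
\end{equation}

\section{Preliminaries}\label{prelim}

\subsection{The sampled heat kernel}
By Poisson summation,
\begin{equation}\label{theta}
\theta(t):=\sum_{x\in\X}g_t(x)=\sum_{n\in\Z}(-1)^ne^{-2\pi^2n^2t},\qquad \sum_{m\in\Z}g_t(m)=\sum_{n\in\Z}e^{-2\pi^2n^2t}\ge1.
\end{equation}
Let $T$ be the exit time of three-dimensional Brownian motion from a ball of radius $\half$, started at the center. It satisfies
\begin{equation}\label{laplace}
\E e^{-\lambda^2T/2}=\frac{\lambda/2}{\sinh(\lambda/2)},\qquad\lambda>0.
\end{equation}
Let $\tau=T+T'$, where $T'$ is an independent copy of $T$. Define
\[
\wt g_t(x)=\E\big[\ind_{\{\tau<t\}}\,(\Lambda*g_{t-\tau})(x)\big],\qquad x\in\R.
\]
On $\Z$ define $q_t(m)=g_t(m)$ for $m\ne0$, and $q_t(0)=1-\sum_{m\ne0}g_t(m)$.

\begin{lemma}\label{delay}
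For every $t>0$ we have $\P(T<t)=\theta(t)$, and $\wt g_t(x)=g_t(x)$ when $|x|\ge1$. Moreover,
\begin{align}
g_t(x)&=\E\big[\ind_{\{T<t\}}\,(\Lambda*g_{(t-\tau)_+})(x)\big],&&x\in\X,\label{delay1}\\
q_t(m)&=\E\big[(\Lambda*g_{(t-\tau)_+})(m)\big],&&m\in\Z,\label{delay2}
\end{align}
and
\begin{equation}\label{delay3}
(g_t-\wt g_t)(\half)=\half\P(T<t\le\tau),\qquad (g_t'-\wt g_t')(\half)=-\P(T<t\le\tau)-2t\theta'(t).
\end{equation}
\end{lemma}

\begin{proof}
We take Laplace transforms in $t$, using
\[
\int_0^\infty e^{-\lambda^2t/2}g_t(x)\,dt=\frac{e^{-\lambda|x|}}{\lambda}.
\]
Summing over $\X$ gives $1/(\lambda\sinh(\lambda/2))$. By \eqref{laplace}, this is also the transform of $\P(T<t)$. Hence $\P(T<t)=\theta(t)$, and $T$ and $\tau$ have continuous laws.

If $|x|\ge1$, then
\[
\int\Lambda(y)e^{-\lambda|x-y|}\,dy=\Big(\frac{\sinh(\lambda/2)}{\lambda/2}\Big)^2e^{-\lambda|x|}.
\]
The first factor on the right is the reciprocal of $\E e^{-\lambda^2\tau/2}$. Thus $\wt g_t(x)$ and $g_t(x)$ have the same transform. Both are continuous in $t$, so they coincide.

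On $\X$, the even function $g_t-\wt g_t$ is therefore supported on $\{\pm\half\}$. By \eqref{tent}, its sum is $\P(T<t)-\P(\tau<t)$. Consequently
\[
g_t=\wt g_t+\P(T<t\le\tau)\Lambda\quad\text{on }\X.
\]
This proves \eqref{delay1} and the first formula in \eqref{delay3}. The two sides of \eqref{delay2} agree for $m\ne0$ and both have sum $1$, so they agree everywhere.

Finally, $(g_t'-\wt g_t')(\half)=\sum_{\X}x(g_t'-\wt g_t')(x)$. The identity $xg_t'=-g_t-2t\,\partial_tg_t$ gives $\sum_\X xg_t'(x)=-\theta(t)-2t\theta'(t)$, while \eqref{tent} gives $\sum_\X x\wt g_t'(x)=-\P(\tau<t)$.
\end{proof}

\begin{remark}
Pitman's theorem \cite{Pit} explains the lemma. Brownian motion can be coupled with $T$ so that it stays in $(-\half,\half)$ before time $T$, and its position at time $T$ is uniform on that interval and independent of $T$.
\end{remark}

\subsection{Triangular truncation}
The next theorem is due to Long \cite{Long}. For the reader's convenience we include a proof from the following two published results.

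Pichorides \cite{Pic} proved that for $1<p<2$ there is $\beta_p>0$ such that, with $G(x+iy)=\operatorname{Re}(|x|+iy)^p$,
\begin{equation}\label{pich}
|y|^p\le\kappa_p^p|x|^p-\beta_pG(x+iy),\qquad x,y\in\R.
\end{equation}
The function $G$ is subharmonic in the plane and harmonic off the imaginary axis.

Hein\"avaara \cite{Hei} proved that for Hermitian matrices $A,B$ and $p>0$ there is a positive measure $\mu$ on $\R^2$ such that
\begin{equation}\label{hei}
\|rA+sB\|_p^p=\int|rx+sy|^p\,d\mu(x,y),\qquad r,s\in\R.
\end{equation}
By homogeneity we may take $\mu$ finite and supported on the unit circle.

\begin{theorem}\label{tri}
Let $\rho_1,\dots,\rho_N\in\R$, and for an $N\times N$ matrix $A$ put $(\mathcal HA)_{jl}=-i\sign(\rho_j-\rho_l)A_{jl}$. Then $\|\mathcal HA\|_p\le\kappa_p\|A\|_p$ for $1<p<\infty$.
\end{theorem}

\begin{proof}
The case $p=2$ is clear, and by duality we may assume $p<2$. Passing to $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ and repeating the list $\rho$, we may assume that $A$ is Hermitian. Then $B=\mathcal HA$ is Hermitian. After reordering the indices, $A+iB$ is block triangular with Hermitian diagonal blocks, so its eigenvalues are real.

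For $\operatorname{Im}\zeta\ge0$ set
\[
\Psi_{A,B}(\zeta)=\sum_jG\big(\lambda_j(iB-i\zeta A)\big)-\|A\|_p^p\,G(-i\zeta),
\]
where $\lambda_j$ are the eigenvalues, with multiplicity. They are locally holomorphic off a finite set, and $\Psi_{A,B}$ is continuous. Hence $\Psi_{A,B}$ is subharmonic in the upper half-plane.

The eigenvalues of $iB-i\zeta A$ can be matched with those of the normal matrix $-i\zeta A$ with errors bounded independently of $\zeta$ \cite[Chapter VI]{Bha}. Thus $\Psi_{A,B}(\zeta)=O(1+|\zeta|^{p-1})$. Since $p-1<1$, it follows that
\begin{equation}\label{poisson}
\Psi_{A,B}(i)\le\frac1\pi\int_\R\frac{\Psi_{A,B}(s)}{1+s^2}\,ds=\frac{\cos(\pi p/2)}\pi\int_\R\frac{\|B-sA\|_p^p-\|sA\|_p^p}{1+s^2}\,ds.
\end{equation}
If $A,B$ are replaced by real numbers $x,y$, then $\Psi_{x,y}$ is harmonic and equality holds in \eqref{poisson}. By \eqref{hei} and Fubini's theorem, $\Psi_{A,B}(i)\le\int\Psi_{x,y}(i)\,d\mu$. That is,
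\[
\int G(x+iy)\,d\mu\ge\sum_jG\big(\lambda_j(A+iB)\big)\ge0.
\]
Now integrate \eqref{pich} against $\mu$.
\end{proof}

\section{The discrete Hilbert transform along a filtration}\label{secfilt}

Give $\Omega=\{-1,1\}^n$ the uniform probability measure. Let $\mathcal E_l$ denote averaging over the first $l$ coordinates, so that $\mathcal E_0$ is the identity.

\begin{proposition}\label{filt}
Let $\alpha\in\{0,\half\}$ and $0<t_0\le t_1\le\dots\le t_n<t_{n+1}=\infty$. The operator
\[
\mathcal TF(m,\cdot)=\sum_{m'\in\Z}\sum_{l=0}^n\Big(\int_{t_l}^{t_{l+1}}h_t(m-m'+\alpha)\,dt\Big)\,\mathcal E_lF(m',\cdot)
\]
has norm at most $\kappa_p$ on $L^p(\Z\times\Omega)$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The symbol}
Put $\chi=e^{2\pi i\alpha}\in\{\pm1\}$ and
\[
s(\xi)=\sum_{x\in(\Z+\alpha)\setminus\{0\}}\frac{\sin x\xi}{\pi x},\qquad s_u=s*g_u\quad(u\ge0).
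\]
On $(0,2\pi)$ we have $s(\xi)=1-\xi/\pi$ if $\alpha=0$, and $s(\xi)=1$ if $\alpha=\half$. Also $s(\xi+2\pi)=\chi s(\xi)$. Thus $s$ is affine between consecutive points of $2\pi\Z$ and odd about each of them. Its right and left limits at $2\pi w$, $w\in\Z$, are $\chi^w$ and $-\chi^w$.

For $\nu\subset\{1,\dots,n\}$ let $u_\nu=1/t_{\min\nu}$, with $u_\emptyset=0$, and let $U=1/t_0$. The Walsh function $\prod_{l\in\nu}\omega_l$ is fixed by $\mathcal E_l$ when $\nu\cap\{1,\dots,l\}=\emptyset$, and is annihilated otherwise. By \eqref{sub}, $\mathcal T$ acts on the corresponding Walsh coefficient by convolution with
\[
\frac{e^{-u_\nu x^2/2}-e^{-Ux^2/2}}{\pi x},\qquad x=m+\alpha.
\]
Hence $\mathcal T$ is the Fourier multiplier on $\Z\times\Omega$ with symbol
\begin{equation}\label{symbol}
\mathfrak m(\xi,\nu)=-ie^{i\alpha\xi}\big(s_{u_\nu}(\xi)-s_U(\xi)\big).
\end{equation}

\subsection{Coalescing Brownian motions}
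Fix $N$, and let $I$ be the set of pairs $\gamma=(\xi,\nu)$ with $\xi\in\frac{2\pi}N\{0,\dots,N-1\}$ and $\nu\subset\{1,\dots,n\}$. For $\gamma'=(\xi',\nu')$ write $u(\gamma,\gamma')=u_{\nu\triangle\nu'}$. The inequality $u(\gamma,\gamma')\le u$ says that $\nu$ and $\nu'$ agree on $\{l:t_l<1/u\}$. For each $u\ge0$ it is therefore an equivalence relation.

Start a particle $X_\gamma$ at $\xi\in\R$ for each $\gamma\in I$. The particles are grouped into clusters, initially singletons. All particles of a cluster receive the same increments. Different clusters are driven by independent Brownian motions with variance $\half$ per unit time. The clusters of $\gamma$ and $\gamma'$ merge at time
\[
\sigma(\gamma,\gamma')=\inf\{u\ge u(\gamma,\gamma'):X_\gamma(u)-X_{\gamma'}(u)\in2\pi\Z\}.
\]
Particles of one cluster agree modulo $2\pi$ and are equivalent at the current time. The rule is therefore independent of the choice of representatives.

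The process is constructed one merger at a time. Almost surely no two mergers are simultaneous, because planar Brownian motion does not hit points. Almost surely none occurs at one of the fixed times $1/t_l$. None occurs at time $0$, since distinct particles with the same $\nu$ start at distinct points modulo $2\pi$.

We order each cluster linearly, by induction. When the clusters of $\gamma$ and $\gamma'$ merge, $X_\gamma-X_{\gamma'}$ approaches its value in $2\pi\Z$ from one side. If it approaches from above, we place the whole cluster of $\gamma$ after that of $\gamma'$. Otherwise we place it before. The orders within the two clusters are retained. This rule is also independent of the representatives, and is unchanged if the two clusters exchange roles.

At time $U$, list the clusters in any order, and let $\rho_\gamma$ be the resulting rank of $\gamma$ in $I$. Define the random matrix
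\[
M_{\gamma\gamma'}=\ind_{\{\gamma,\gamma'\text{ lie in one cluster at time }U\}}\,\sign(\rho_\gamma-\rho_{\gamma'})\,e^{i\alpha(X_\gamma(U)-X_{\gamma'}(U))}.
\]

\begin{lemma}\label{coal}
Entrywise multiplication by $M$ has norm at most $\kappa_p$ for the Schatten $p$-norm. Moreover,
\begin{equation}\label{mean}
\E M_{\gamma\gamma'}=s_{u(\gamma,\gamma')}(\xi-\xi')-s_U(\xi-\xi').
\end{equation}
\end{lemma}

\begin{proof}
The first factor of $M$ acts as the projection onto block diagonal matrices, which is a contraction. The second has norm at most $\kappa_p$ by Theorem \ref{tri}. The third acts as conjugation by a diagonal unitary matrix.

Both sides of \eqref{mean} vanish if $\gamma=\gamma'$. Let $\gamma\ne\gamma'$, and write $u_0=u(\gamma,\gamma')\le U$ and $\sigma=\sigma(\gamma,\gamma')$. By L\'evy's characterization, $X_\gamma-X_{\gamma'}$ is a standard Brownian motion $D$, started at $\xi-\xi'$ and stopped at $\sigma$. We continue $D$ independently after $\sigma$.

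Suppose that $\sigma\le U$ and $D(\sigma)=2\pi w$. Then $M_{\gamma\gamma'}=\pm\chi^w$, according to the side from which $D$ arrives. Thus
\[
M_{\gamma\gamma'}=\ind_{\{\sigma\le U\}}\lim_{u\uparrow\sigma}s(D(u)).
\]
During $[u_0,\sigma)$ the path stays in an interval on which $s$ is affine. Optional stopping gives
\[
\E s(D(u_0))=\E M_{\gamma\gamma'}+\E\big[s(D(U));\,\sigma>U\big].
\]
On the other hand, $\E[s(D(U));\,\sigma\le U]=0$, by the strong Markov property and the oddness of $s$ about $D(\sigma)$. Therefore $\E M_{\gamma\gamma'}=\E s(D(u_0))-\E s(D(U))$, which is \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filt}]
By Lemma \ref{coal} and one more diagonal unitary conjugation, entrywise multiplication by the matrix $\mathfrak m(\xi-\xi',\nu\triangle\nu')$ has norm at most $\kappa_p$.

The set $I$ is the dual of the group $\mathcal G=(\Z/N\Z)\times\Omega$. In the basis of characters, multiplication by a function $F$ on $\ell^2(\mathcal G)$ has matrix $\widehat F(\xi-\xi',\nu\triangle\nu')$. Its Schatten $p$-norm is $\|F\|_{\ell^p(\mathcal G)}$. Hence $\mathfrak m$ restricts to a Fourier multiplier of norm at most $\kappa_p$ on $\ell^p(\mathcal G)$.

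The kernel of this multiplier consists of Riemann sums for the Fourier coefficients of $\mathfrak m(\cdot,\nu)$. These functions are bounded and piecewise continuous, so the kernels converge pointwise to that of $\mathcal T$ as $N\to\infty$. Testing on finitely supported functions completes the proof.
\end{proof}

\section{Discrete Riesz transforms and their norms}\label{secnorm}

By symmetry we take $k=1$.

\subsection{Delayed heat flows}

\begin{proposition}\label{chain}
Let $a\in\R^d$ with $a_1\in\{0,\half\}$, and let $b,b_2,\dots,b_d\ge0$. The kernel
\[
K_{b;b_2,\dots,b_d}(x)=\int_b^\infty h_t(x_1)\prod_{j=2}^d(\Lambda*g_{(t-b_j)_+})(x_j)\,dt,\qquad x\in\Z^d+a,
\]
has norm at most $\kappa_p$.
\end{proposition}

\begin{proof}
Since $\int_0^\infty|h_t(x_1)|\,dt<\infty$, the case $b=0$ follows from the case $b>0$ by a limit. Assume $b>0$, and write $a=(a_1,a')$.

Take times $b=t_0\le t_1\le\dots\le t_n$ and vectors $v_1,\dots,v_n\in\R^{d-1}$. Put $Y(\omega)=\sum_l\omega_lv_l$. For finitely supported $f,\varphi$ on $\Z\times\Z^{d-1}$ and $y\in\R^{d-1}$, define
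\[
F_y(m,\omega)=f\big(m,\lfloor y+Y(\omega)\rfloor\big),\qquad \Phi_y(m,\omega)=\varphi\big(m,\lfloor y+Y(\omega)-a'\rfloor\big),
\]
where the floor acts on each coordinate. Then $\int\|F_y\|_p^p\,dy=\|f\|_p^p$ and $\int\|\Phi_y\|_{p'}^{p'}\,dy=\|\varphi\|_{p'}^{p'}$. Proposition \ref{filt} with $\alpha=a_1$ and H\"older's inequality give
\begin{equation}\label{bil}
\Big|\int\langle\mathcal TF_y,\Phi_y\rangle\,dy\Big|\le\kappa_p\|f\|_p\|\varphi\|_{p'}.
\end{equation}

The operator $\mathcal E_l$ replaces $\omega_1,\dots,\omega_l$ by independent copies $\omega_1',\dots,\omega_l'$ and averages. It therefore replaces $Y$ by $Y-Z_l$, where
\[
Z_l=(Z_{l,2},\dots,Z_{l,d})=\sum_{i\le l}(\omega_i-\omega_i')v_i.
\]
Two unit intervals whose centers differ by $z$ overlap in length $\Lambda(z)$. Integrating in $y$, we find that the integral in \eqref{bil} is the bilinear form of the kernel
\begin{equation}\label{approx}
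\sum_{l=0}^n\int_{t_l}^{t_{l+1}}h_t(x_1)\;\E\prod_{j=2}^d\Lambda(x_j-Z_{l,j})\,dt,\qquad x\in\Z^d+a.
\end{equation}
So this kernel has norm at most $\kappa_p$.

Now fix a large integer $L$. For $2\le j\le d$ and $1\le i\le L^2$, use the vector $e_j/\sqrt{2L}$ at the time $\max\{b,b_j+i/L\}$, and list these pairs in order of time. For fixed $t>b$ and large $L$, the number of steps in direction $j$ before time $t$ is $L(t-b_j)_++O(1)$. Each contributes variance $1/L$ to $Z_{l,j}$, and the coordinates are independent. By the central limit theorem and dominated convergence, \eqref{approx} tends pointwise to $K_{b;b_2,\dots,b_d}$ as $L\to\infty$.
\end{proof}

\subsection{The upper bounds in (i) and (iii)}
Let $(T_j,\tau_j)$, $2\le j\le d$, be independent copies of $(T,\tau)$. Put $T^*=\max_jT_j$, with $T^*=0$ if $d=1$. Suppose that $a_1\in\{0,\half\}$ and $a_2=\dots=a_d=\half$. Inserting \eqref{delay1} into \eqref{sub} gives the exact representation
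\begin{equation}\label{rep}
K^{(1)}(x)=\E\,K_{T^*;\tau_2,\dots,\tau_d}(x),\qquad x\in\Z^d+a.
\end{equation}
The interchange of integrals is valid because the integrand has the sign of $x_1$. Proposition \ref{chain} now gives $\|R_a^{(1)}\|_{\ell^p\to\ell^p}\le\kappa_p$.

For (iii), define
\[
\wt K^{(1)}(m)=\int_0^\infty h_t(m_1)\prod_{j=2}^dq_t(m_j)\,dt,\qquad m\in\Z^d.
\]
By \eqref{delay2}, $\wt K^{(1)}=\E K_{0;\tau_2,\dots,\tau_d}$, so its norm is at most $\kappa_p$. By \eqref{delay2} and \eqref{theta}, $0\le q_t\le g_t$, with $q_t=g_t$ away from $0$. This gives the stated comparison with $K^{(1)}$.

\subsection{The lower bounds}
We use the dilation argument of \cite[Section 6]{BKK}. Let $a\in\{0,\half\}^d$, so that $\Z^d+a$ is symmetric about the origin. Let $K$ be $K^{(1)}$ or the vector $\mathbf K=(K^{(1)},\dots,K^{(d)})$. For $F\in C_c^\infty(\R^d)$ put
\[
V_\eps F(z)=\sum_{x\in\Z^d+a}K(x)F(z-\eps x)=\frac{\eps^d}2\sum_{x\in\Z^d+a}K(\eps x)\big(F(z-\eps x)-F(z+\eps x)\big).
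\]
On each coset of $\eps\Z^d$, this is the discrete operator applied to samples of $F$. Integrating over the cosets shows that the $L^p$ norm of $V_\eps$ is at most the norm of $K$.

The last expression is a Riemann sum for a compactly supported function that is continuous off the origin and $O(|x|^{1-d})$ near it. It therefore converges to $R^{(1)}F(z)$, respectively $\mathbf RF(z)$. Fatou's lemma gives the lower bounds in (i) and (ii).

The difference $K^{(1)}-\wt K^{(1)}$ is odd, is $O(|m|^{-d})$, and is supported on the coordinate hyperplanes. It is thus summable, and its contribution to $V_\eps F(z)$ tends to zero by dominated convergence. The lower bound in (iii) follows. This proves parts (i) and (iii) of Theorem \ref{main}.

\section{The vector of discrete Riesz transforms}\label{secvec}

In this section $a=(\half,\dots,\half)$ and $r=2p'$. Put
\[
\Gamma_t(x)=\prod_{j=1}^dg_t(x_j),\qquad\wt\Gamma_t(x)=\prod_{j=1}^d\wt g_t(x_j).
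\]
For $b>0$, formula \eqref{sub} gives $\mathbf K=\mathbf K_0+\mathbf K_1+\mathbf K_2$ on $\X^d$, where
\[
\mathbf K_0=-\int_b^\infty\frac{\nabla\wt\Gamma_t}{\sqrt{2\pi t}}\,dt,\qquad
\mathbf K_1=-\int_0^b\frac{\nabla\Gamma_t}{\sqrt{2\pi t}}\,dt,\qquad
\mathbf K_2=-\int_b^\infty\frac{\nabla\Gamma_t-\nabla\wt\Gamma_t}{\sqrt{2\pi t}}\,dt.
\]
We shall see that $\mathbf K_0$ factors through $\mathbf R$. The other two terms are small when $b$ is slightly larger than $(\log d)/(2\pi^2)$.

\begin{lemma}\label{K0}
The norm of $\mathbf K_0$ is at most $\|\mathbf R\|_{L^p\to L^p(\ell^2)}$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_d$ be independent copies of $\tau$, and let $\sigma=\max\{b,\tau_1,\dots,\tau_d\}$. By Fourier inversion, $\mathbf K_0(x)$ is the expectation of
\begin{equation}\label{fourier}
\frac1{(2\pi)^d}\int_{\R^d}\mathbf m(\xi)\prod_j\widehat\Lambda(\xi_j)\,e^{ix\cdot\xi}\,d\xi,\qquad
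\mathbf m(\xi)=-i\xi\int_\sigma^\infty e^{-\frac12\sum_j(t-\tau_j)\xi_j^2}\frac{dt}{\sqrt{2\pi t}}.
\end{equation}
The measure $\nu(du)=\sqrt\sigma\,du/(\pi u\sqrt{u-\sigma})$ on $(\sigma,\infty)$ is a probability measure, and $\int_\sigma^t(t-u)^{-1/2}\,\nu(du)=t^{-1/2}$ for $t>\sigma$. Therefore
\[
\mathbf m(\xi)=-\frac{i\xi}{|\xi|}\int_\sigma^\infty e^{-\frac12\sum_j(u-\tau_j)\xi_j^2}\,\nu(du).
\]
This also justifies the interchanges of integrals, since $\widehat\Lambda\in L^1$.

Thus $\mathbf m$ is the symbol of $\mathbf R$ composed with convolution by a probability measure. The discrete operator with kernel \eqref{fourier} is obtained in three steps. Extend $f$ to be constant on the unit cubes centered at $\Z^d$, apply the multiplier $\mathbf m$, and average over the unit cubes centered at $\Z^d+a$. The first step is an isometry and the last is a contraction.
\end{proof}

\begin{lemma}\label{khin}
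Let $\mu\ge0$ be an even function on $\X$ with sum at most $1$, and put $\mu_d(x)=\prod_j\mu(x_j)$. Let $S$ be odd on $\X$, and let $0\le W\le1$ on $\X^d$. The vector kernel $\big(S(x_k)W(x)\mu_d(x)\big)_{k=1}^d$ has norm at most
\[
\sqrt r\,\|S\|_{L^r(\mu)}\Big(\sum_xW(x)\mu_d(x)\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $c\in\R^d$ be a unit vector. The measure $\mu_d$ is invariant under sign changes of the coordinates. Khintchine's and Minkowski's inequalities therefore give
\[
\Big\|\sum_kc_kS(x_k)\Big\|_{L^r(\mu_d)}\le\sqrt r\,\Big\|\sum_kc_k^2S(x_k)^2\Big\|_{L^{r/2}(\mu_d)}^{1/2}\le\sqrt r\,\|S\|_{L^r(\mu)}.
\]
Apply H\"older's inequality with exponents $r,r,p$ to the component of the convolution at $n$ in direction $c$. This component is at most the stated constant times $\big(\sum_x\mu_d(x)|f(n+a-x)|^p\big)^{1/p}$. Take the supremum over $c$, raise to the power $p$, and sum over $n$.
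\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(ii)]
By (i), $\|\mathbf R_a\|\le d\kappa_p<\infty$, so only the limit $d\to\infty$ needs attention. Fix $0<\delta<1$, and put
\[
L=\frac{\log d}{2\pi^2},\qquad b=(1+\delta)L.
\]
Choose $\gamma<2\pi^2$ with $\gamma(1+\delta)>2\pi^2$. By \eqref{theta}, $\P(T\ge t)=1-\theta(t)\sim2e^{-2\pi^2t}$ as $t\to\infty$. Hence $\E e^{\gamma\tau}<\infty$ and $\P(\tau\ge t)=O(e^{-\gamma t})$.

Let $S_t(x)=g_t'(x)/g_t(x)=-x/t$. We have $|x|^rg_t(x)\le C_pt^{r/2}g_{2t}(x)$ and $\theta\le1$. Thus $\|S_t\|_{L^r(g_t)}\le C_pt^{-1/2}$, where the norm is taken on $\X$. Lemma \ref{khin} with $W=1$ bounds the norm of $\mathbf K_1$ by
\[
C_p\int_0^b\theta(t)^{d/r}\frac{dt}t\le C_p\,\theta\big((1-\delta)L\big)^{d/r-1}\int_0^L\theta(t)\frac{dt}t+C_p\log\frac{1+\delta}{1-\delta},\qquad d\ge r.
\]
The integral on the right is $O(\log L)$, and $\theta((1-\delta)L)\le1-d^{\delta-1}$ for large $d$. So the first term on the right tends to zero.

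For $\mathbf K_2$, put $\wt S_t=\wt g_t'/\wt g_t$ and $W_t=1-\wt\Gamma_t/\Gamma_t$. Then
\begin{equation}\label{split}
\partial_k\Gamma_t-\partial_k\wt\Gamma_t=S_t(x_k)W_t\Gamma_t+(S_t-\wt S_t)(x_k)\wt\Gamma_t.
\end{equation}
By Lemma \ref{delay}, $0\le W_t\le1$ on $\X^d$, and
\[
\sum_{\X^d}W_t\Gamma_t=\theta(t)^d-\P(\tau<t)^d\le d\,\P(\tau\ge t).
\]
On $\X$, the odd function $S_t-\wt S_t$ vanishes off $\{\pm\half\}$. At these two points it is $O(t^{1/2}e^{-\gamma t})$ as $t\to\infty$, by \eqref{delay3}. Apply Lemma \ref{khin} to both terms of \eqref{split}. For large $d$, the norm of $\mathbf K_2$ is at most
\[
C_{p,\gamma}\int_b^\infty\Big(\frac{(de^{-\gamma t})^{1/r}}t+e^{-\gamma t}\Big)\,dt.
\]
This tends to zero because $de^{-\gamma b}\to0$.

Together with Lemma \ref{K0}, these estimates give
\[
\limsup_{d\to\infty}\big(\|\mathbf R_a\|-\|\mathbf R\|\big)\le C_p\log\frac{1+\delta}{1-\delta}.
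\]
Let $\delta\to0$. The bound independent of $d$ then follows from Stein's theorem \cite{Ste}.
\end{proof}

\begin{remark}
Merely moving the lattice away from the singularity does not give a dimension-free bound. Take $a=(\half,\beta,\dots,\beta)$ with $0\le\beta<\frac14$. By Poisson summation, $\theta_\beta(t)=\sum_mg_t(m+\beta)$ exceeds $1$ for all large $t$. By \eqref{sub}, the symbol of $R_a^{(1)}$ is continuous at $(\pi,0,\dots,0)$, with modulus
\[
\int_0^\infty\theta_\beta(t)^{d-1}\,\frac{\partial}{\partial t}s_{1/t}(\pi)\,dt.
\]
Here $\alpha=\half$, so $s_u(\pi)$ is the probability that Brownian motion started at $\pi$ stays in $(0,2\pi)$ until time $u$. This is strictly decreasing in $u$. Hence the norm of $R_a^{(1)}$ grows at least exponentially with $d$.
\end{remark}

Our argument does not cover the remaining shifts, and it does not compute the norm of the vector in a fixed dimension.

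\begin{question}
Does Theorem \ref{main}(i) hold for $k=1$ and $a=(\half,\beta,\dots,\beta)$ when $\frac14\le\beta<\half$? Can one take $\eps_{p,d}=0$ in Theorem \ref{main}(ii)?
\end{question}

\end{document}
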